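\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\St}{\mathrm{St}}
\title[Averaging without loss of derivatives]{An averaging theorem without loss of derivatives for fully nonlinear perturbations of the Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the equation
\[u_t+i(-\triangle u+V(x)u)=\epsilon\cP(\nabla^2u,\nabla u,u,x),\quad x\in\T^d,\eqno{(*)}\]
with arbitrary smooth $V$ and $\cP$. The only hypothesis is that, for one $p>d/2+4$, data from a ball of $H^p$ give rise to solutions which stay bounded in $H^p$ for times of order $\epsilon^{-1}$. We prove that the effective (resonant) equation is then automatically well posed in $H^p$, and that it approximates $(*)$ in the norm of $H^p$ itself, on every compact part of its interval of existence. Earlier theorems for $(*)$ assumed the well-posedness and gave convergence in weaker norms. For an integer spectrum we find the rate of convergence, which is sharp if $d\ge2$. The hypothesis is verified for parabolic and for Hamiltonian perturbations.
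\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
The subject of this paper is the perturbed Schr\"odinger equation
\begin{equation}\label{pls}
u_t+i(-\triangle u+V(x)u)=\epsilon\cP(\nabla^2u,\nabla u,u,x),\quad x\in\T^d=\mathbb R^d/2\pi\mathbb Z^d .
\end{equation}
Here $0<\epsilon\le1$, the function $\cP$ is complex-valued and $C^\infty$ in the real sense, and $1\le V\in C^n(\T^d)$. Throughout we fix a real number $p$ and an integer $n$ with
\[p>\frac d2+4,\qquad n\ge p.\]
Put $A=A_V=-\triangle+V$ and $P(u)=\cP(\nabla^2u,\nabla u,u,x)$. For $|s|\le p$ we equip the Sobolev space $H^s$ with the norm $\|u\|_s=\|A^{s/2}u\|_{L^2}$, and we write $\langle u,v\rangle=\mathrm{Re}\int u\bar v\,dx$. In the slow time $\tau=\epsilon t$ the equation reads
\begin{equation}\label{slow}
\dot u+i\epsilon^{-1}Au=P(u).
\end{equation}
A \emph{solution} on $[0,T]$ is a curve which is bounded in $H^p$, Lipschitz in $H^{p-2}$, and satisfies the equation for a.e.\ $\tau$. Our only hypothesis is the following.
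\smallskip

\noindent{\bf Assumption A} {\it (a-priori estimate). For every $M>0$ there are $T_M,C_M,\epsilon_M>0$ such that, if $\epsilon\le\epsilon_M$ and $\|u_0\|_p\le M$, then \eqref{slow} has a solution on $[0,T_M]$ with $u(0)=u_0$ and $\sup_\tau\|u(\tau)\|_p\le C_M$.}
\smallskip

It concerns a single exponent $p$, and includes neither uniqueness nor continuous dependence. Some condition of this kind is needed, as the example $\cP=-\triangle u$ shows.

Let $\{\zeta_k\}_{k\ge1}$ be an orthonormal basis of real eigenfunctions of $A$, with eigenvalues $\lambda_k\ge1$. The \emph{actions} of $u=\sum v_k\zeta_k$ are $I_k(u)=\frac12|v_k|^2$. They lie in the space $h^p_I$ with the norm $|I|_p^\sim=2\sum\lambda_k^p|I_k|$. For $\theta\in\T^\infty$ let $\Phi_\theta u=\sum e^{i\theta_k}v_k\zeta_k$. The potential is \emph{non-resonant} if the $\lambda_k$ are linearly independent over $\mathbb Z$. For any potential, the \emph{effective equation} is
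\begin{equation}\label{eff}
\dot b=R(b),\qquad R(b)=\lim_{T\to\infty}\frac1T\int_0^Te^{itA}P(e^{-itA}b)\,dt .
\end{equation}
Its solutions are understood as above. In the non-resonant case $R(b)=\int_{\T^\infty}\Phi_{-\theta}P(\Phi_\theta b)\,d\theta$. The field $R$ loses two derivatives, and \eqref{eff} contains no dominant linear term. So it is not clear in advance that its solutions are unique.

Our main result is as follows.

\begin{theorem}\label{main}
Let Assumption A hold and $u_0\in H^p$.
\begin{enumerate}
\item[(i)] Equation \eqref{eff} has a unique maximal solution $b$ with $b(0)=u_0$. It belongs to $C([0,T^*),H^p)$, and if $T^*<\infty$, then $\|b(\tau)\|_p\to\infty$ as $\tau\to T^*$. For $T<T^*$, the solution with data near $u_0$ exists on $[0,T]$, and the data-to-solution map is continuous with values in $C([0,T],H^p)$.
\item[(ii)] For all $T<T^*$ and $\rho>0$ there is $\delta>0$ with the following property. If $\epsilon\le\delta$ and $\|u_0'-u_0\|_p\le\delta$, then \eqref{slow} has a unique solution $u$ on $[0,T]$ with $u(0)=u_0'$. It is continuous in $H^p$, and
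\[\sup_{0\le\tau\le T}\|u(\tau)-e^{-i\tau A/\epsilon}b(\tau)\|_p\le\rho .\]
\item[(iii)] Conversely, if for a sequence $\epsilon_j\to0$ equation \eqref{slow} has solutions on $[0,T]$ which start at $u_0$ and are uniformly bounded in $H^p$, then $T<T^*$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let Assumption A hold, and let $u^\epsilon$ be solutions of \eqref{slow} on $[0,T]$, uniformly bounded in $H^p$, with $u^\epsilon(0)=u_0$. Then
\[I(u^\epsilon(\cdot))\underset{\epsilon\to0}\longrightarrow I(b(\cdot))\quad\text{in}\quad C([0,T],h^p_I).\]
If $V$ is non-resonant, $I(b)$ solves the equations for the actions averaged over all angles.
\end{corollary}

In weaker norms the convergence is uniform on balls.

\begin{theorem}\label{rate}
Let Assumption A hold. For every $M$ there are $\epsilon_0>0$ and a function $\omega(\epsilon)\to0$ with the following property. Let $\epsilon\le\epsilon_0$, and let $u$ and $b$ solve \eqref{slow} and \eqref{eff} on $[0,T]$, with $u(0)=b(0)$ and with $H^p$-norms at most $M$. Then for $0\le q\le p$
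\begin{equation}\label{rateq}
\sup_{0\le\tau\le T}\|u(\tau)-e^{-i\tau A/\epsilon}b(\tau)\|_q\le C(M,T)\,\omega(\epsilon)^{\min\{1,(p-q)/4\}} .
\end{equation}
If all $\lambda_k$ are integers, one can take $\omega(\epsilon)=\epsilon$. For $d\ge2$, $V\equiv1$ and $\cP=i\cos x_2\,\partial_1^2u$, this order in $\epsilon$ is attained for every $q\in[0,p]$. In particular, the convergence in $H^p$ need not be uniform on balls.
\end{theorem}

For two large classes of equations these results are unconditional.

\begin{proposition}\label{classes}
Let $p\ge5$ (which is automatic if $d\ge2$). Assumption A holds for every $V$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\mathrm{Re}\sum_{j,k}\frac{\partial\cP}{\partial u_{jk}}\xi_j\xi_k>0$ for all $\xi\in\mathbb R^d\setminus\{0\}$ and all values of the arguments. Here $\partial/\partial u_{jk}$ is the Wirtinger derivative in the argument $\partial_j\partial_ku$. No condition is put on $\partial\cP/\partial\bar u_{jk}$.
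\item[(b)] $P(u)=-i\nabla\mathcal H(u)+f(u,x)$, where $\mathcal H(u)=\int h(\nabla u,u,x)\,dx$, the functions $h,f$ are smooth and $h$ is real.
\end{enumerate}
\end{proposition}

The use of effective equations in averaging for PDEs goes back to Kuksin \cite{Kuk10,Kuk13}. Huang \cite[Theorem 0.1]{H14} proved the convergence of the actions in $h^q_I$, $q<p$, for the same range of $p$. He needed a non-resonant potential, a stronger form of Assumption A, and a second hypothesis (Assumption B) which says that \eqref{eff} is locally well posed.

The closest work is that of Huang, Kuksin and Maiocchi \cite{HKM}, who introduced \eqref{eff} for arbitrary potentials and used a local-in-time a-priori estimate like ours, with uniqueness included. They treat $P=\mu\triangle u+\cP(\nabla u,u)$, $\mu>0$, at lower regularity than we do; there the effective equation is a semilinear heat equation. Their Appendix A covers the general equation \eqref{pls}, but again assumes that the effective equation is well posed. In both cases the convergence is stated with a loss in the Sobolev exponent. For polynomial Ginzburg--Landau equations with $V=0$, Huang \cite{H16} obtained rates of order up to $\epsilon^{1/2}$, with no loss when the perturbation contains no derivatives.

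Theorem \ref{main} turns Assumption B into a conclusion and reaches the endpoint $q=p$, for all $V$ and $\cP$. We do not know whether the restriction $p>d/2+4$ can be relaxed in this generality. For non-resonant $V$ we also show that convergence for $q<p$ needs only a bound on the family of solutions under study (Proposition \ref{nonres}).

The main step is Theorem \ref{linear}: the mere existence of bounded solutions forces the linearized equation to be stable, uniformly in $\epsilon$. We perturb a solution at a high frequency by an amount of size one in $H^p$. Assumption A then bounds the high-frequency part of the response, and an induction on scales controls the rest. This is in the spirit of the Lax--Mizohata theorems (see \cite{Met}), which derive necessary conditions from solvability. Alazard, Burq, Ifrim, Tataru and Zuily \cite{ABITZ} showed that weak Lipschitz and tame estimates imply continuity of a flow in the top norm; here neither estimate is given. We borrow from Kato \cite{Kato} the device of measuring regularity by time derivatives, and the corrector in Section 3 is the classical one of Bogolyubov \cite{BM}. For the existence theory of quasilinear Hamiltonian Schr\"odinger equations on tori, see \cite{FI,FGI,Ia}.
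\smallskip

\noindent{\bf Plan of the paper.} Section 1 collects estimates for $A$ and $P$. In Section 2 we prove the stability of the linearized equation, and Section 3 treats the effective vector field. Theorem \ref{main}, Corollary \ref{cor} and estimate \eqref{rateq} are proved in Section 4. Section 5 contains the proof of Proposition \ref{classes} and the example of Theorem \ref{rate}.

\section{Properties of $A_V$ and of the nonlinearity}
All operators below are linear over $\mathbb R$. Constants may depend on $d,p,V,\cP$, on the constants of Assumption A, on the Sobolev exponents involved, and on a bound $M$ for the $H^p$-norms. They do not depend on $\epsilon$ unless this is stated.

Since $n\ge p$, the norms $\|\cdot\|_s$, $|s|\le p$, are equivalent to the usual ones. They are increasing and logarithmically convex in $s$. Let $\Pi_{\le N}$, $\Pi_{>N}$ and $\pi_j$ be the spectral projections of $A$ for the sets $[0,N]$, $(N,\infty)$ and $[2^j,2^{j+1})$. Let $B^\sigma$ be the Besov space with the norm
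\[[w]_\sigma=\sum_{j\ge0}2^{j\sigma/2}\|\pi_jw\|_0 .\]
Then $\|w\|_\sigma\le C[w]_\sigma\le C'\|w\|_{\sigma'}$ for $\sigma'>\sigma$. An operator $f(A)$ has norm at most $\sup|f|$ in $H^s$ and in $B^\sigma$. If an operator $F$ is bounded in $H^{\sigma-\delta}$ and $H^{\sigma+\delta}$ for some $\delta>0$, then it is bounded in $B^\sigma$, because
\[\|\pi_kF\pi_j\|_{L^2\to L^2}\le C2^{(j-k)\sigma/2-|j-k|\delta/2}.\]

We use three standard facts (see \cite{RS}). If $r>d/2$, composition with a smooth function is a smooth map of $H^r$, whose derivatives are bounded on balls. If $r>d/2$ and $|s|\le r$, then $\|fg\|_s\le C\|f\|_r\|g\|_s$. If $s\ge0$, then $\|fg\|_s\le C(\|f\|_s\|g\|_{L^\infty}+\|f\|_{L^\infty}\|g\|_s)$. Put
\[\eta=\min\{1,\tfrac12(p-4-\tfrac d2)\}>0 .\]

\begin{lem}\label{nonlin}
The map $P$ is smooth from $H^p$ to $H^{p-2}$ and from $H^{p-2}$ to $H^{p-4}$, and its derivatives are bounded on balls. Let $\|u\|_p,\|u+w\|_p\le M$ and $Q(u,w)=P(u+w)-P(u)-dP(u)w$. Then
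\begin{align}
\|dP(u)z\|_s&\le C\|z\|_{s+2},&&|s|\le p-2,\label{d1}\\
\|d^2P(u)(y,z)\|_s&\le C\|y\|_{p-2}\|z\|_{s+2},&&|s|\le p-4,\label{d2}\\
\|Q(u,w)\|_s&\le C\|w\|_{s-\eta},&&0\le s\le p-2.\label{Q}
\end{align}
\end{lem}
\begin{proof}
Since $p-4>d/2$, only \eqref{Q} needs an argument. By Taylor's formula, $Q$ is a finite sum of products of a function bounded in $H^{p-2}$ and two derivatives of $w$ or $\bar w$ of order at most two. Hence $\|Q\|_s\le C\|w\|_{s+2}\|w\|_r$, where $r=d/2+2+\eta$. We claim that
\[\|w\|_{s+2}\|w\|_r\le\|w\|_{s-\eta}\|w\|_p .\]
This is clear if $r\le s-\eta$. Otherwise $s+2$ and $r$ lie in $[s-\eta,p]$ and their sum is at most $s-\eta+p$, so the claim follows by interpolation.
\end{proof}

\section{The linearized equation}
In this section Assumption A holds, and $u$ is a solution of \eqref{slow} on $[0,T]$ with $\|u(\tau)\|_p\le M$. Set
\[L(\tau)=dP(u(\tau)),\qquad G(\tau)=-iA+\epsilon L(\tau),\qquad \cL w=\dot w-\epsilon^{-1}Gw .\]
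For an interval $[\tau_0,\tau_1]\subset[0,T]$ we use the class of curves
\[\cW=W^{1,1}([\tau_0,\tau_1],H^{p-4})\cap L^1([\tau_0,\tau_1],H^{p-2}).\]
The curve $y=\epsilon\dot u=-iAu+\epsilon P(u)$ is bounded in $H^{p-2}$ by a constant, belongs to $\cW$, and satisfies $\cL y=0$. The coefficients of $L$ are Lipschitz curves in $H^{p-4}$, and for a.e.\ $\tau$
\begin{equation}\label{Gdot}
\dot G=d^2P(u)(y,\cdot).
\end{equation}
So by \eqref{d2}, $\dot G$ is bounded as an operator of order two, \emph{uniformly in $\epsilon$}.

For $\mu\ge1$ put $h_\mu(x)=\min\{1,(x/\mu)^{1/2}\}$.

\begin{theorem}\label{linear}
Let $0\le s<p-2$. There are $\epsilon_0=\epsilon_0(M,s)>0$ and $C=C(M,T,s)$ such that for $\epsilon\le\epsilon_0$ and $w\in\cW$ on $[0,T]$,
\begin{equation}\label{lin}
\|w(\tau)\|_s\le C\Big(\|w(0)\|_s+\int_0^\tau\|\cL w\|_s\,d\tau'\Big).
\end{equation}
The same holds with $\|\cdot\|_s$ replaced by $\|h_\mu(A)\cdot\|_{p-4}$, uniformly in $\mu\ge1$.
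\end{theorem}

We first work in $B^\sigma$, for a fixed
\[-\eta\le\sigma<p-4,\]
and abbreviate $[\cdot]_\sigma$ to $[\cdot]$. Operator norms are taken in $B^\sigma$. By \eqref{d1}, \eqref{d2} and the remarks in Section 1,
\begin{equation}\label{ops}
\|LA^{-1}\|+\|A^{-1}L\|+\|\dot GA^{-1}\|\le C_0 .
\end{equation}

\subsection{Cut-offs which commute with $G$}
For real $\mu\ne0$ the operator $E_\mu=A(\mu+iA)^{-1}$ has norm at most one. If $\epsilon$ is small, then $\mu-G$ is invertible for all such $\mu$, and
\begin{equation}\label{res}
A(\mu-G)^{-1}=E_\mu(1-\epsilon LA^{-1}E_\mu)^{-1}=(1-\epsilon E_\mu LA^{-1})^{-1}E_\mu .
\end{equation}
Put $J_\mu=\mu(\mu-G)^{-1}$. Then
\begin{equation}\label{Jdot}
\dot J_\mu=\mu^{-1}J_\mu\dot GJ_\mu=J_\mu(\dot GA^{-1})A(\mu-G)^{-1},
\end{equation}
and therefore, uniformly in $\mu$,
\begin{equation}\label{J}
\|J_\mu-(1+iA/\mu)^{-1}\|\le C\epsilon,\qquad\|\dot J_\mu\|\le C .
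\end{equation}
Formula \eqref{res} also holds in $H^{p-4}$ and $H^{p-2}$. In both spaces $J_\mu$ is uniformly bounded and tends strongly to the identity as $\mu\to+\infty$, since $E_\mu\to0$ strongly. Moreover, $J_\mu$ is Lipschitz in $\tau$ as an operator in $H^{p-4}$. So it preserves $\cW$ and, since it commutes with $G$,
\begin{equation}\label{comm}
\cL(J_\mu w)=J_\mu\cL w+\dot J_\mu w .
\end{equation}

Fix a continuous function $\vartheta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[3/2,\infty)$.

\begin{lem}\label{cutoff}
For each $\delta>0$ there are $\epsilon'_\delta,C'_\delta>0$ such that, for $\epsilon\le\epsilon'_\delta$ and any $\mu>0$, there is a family of operators $\Theta(\tau)$ which preserves $\cW$ and satisfies
\[\|\Theta-\vartheta(A/\mu)\|\le\delta,\qquad[\cL(\Theta w)-\Theta\cL w]\le C'_\delta[w].\]
\end{lem}
\begin{proof}
We can write $\vartheta(x)$ as a continuous function of $(1+x^2)^{-1}\in[0,1]$. So there is a real polynomial $q$ with $|q((1+x^2)^{-1})-\vartheta(x)|\le\delta/2$ for all $x\ge0$. Take $\Theta=q(J_\mu J_{-\mu})$. By \eqref{J}, $J_\mu J_{-\mu}=(1+A^2/\mu^2)^{-1}+O(\epsilon)$, which gives the first bound. The second follows from \eqref{J} and \eqref{comm}.
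\end{proof}

\subsection{Approximate solutions}
The next lemma is the only place in this section where Assumption A is used.

\begin{lem}\label{probe}
Let $\epsilon\le\epsilon_{M+1}$, $\tau_1-\tau_0\le T_{M+1}$ and $g=\pi_jg$. Then there is $z\in\cW$ on $[\tau_0,\tau_1]$ with $z(\tau_0)=g$ and
\[[\Pi_{>2^{j-1}}z(\tau)]\le C_1[g],\qquad[\cL z(\tau)]\le C_1[z(\tau)],\]
where $C_1$ does not depend on $j$.
\end{lem}
\begin{proof}
We may assume $g\neq0$. Let $u'$ be a solution given by Assumption A with $u'(\tau_0)=u(\tau_0)+g/\|g\|_p$. Put $z=\|g\|_p(u'-u)$. Then $\|z\|_p\le C\|g\|_p$, so
\[[\Pi_{>2^{j-1}}z]\le C2^{j(\sigma-p)/2}\|g\|_p\le C_1[g].\]
Further, $\cL z=\|g\|_pQ(u,u'-u)$. By \eqref{Q}, $[\cL z]\le C\|\cL z\|_{\sigma+\eta}\le C\|z\|_\sigma\le C_1[z]$.
\end{proof}

\subsection{Induction on scales}
For $w\in\cW$ on $[\tau_0,\tau_1]$ denote
\begin{gather*}
\cS(w)=\sup_{[\tau_0,\tau_1]}[w],\qquad\cD(w)=[w(\tau_0)]+\int_{\tau_0}^{\tau_1}[\cL w]\,d\tau,\\
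\cD_\nu(w)=[\Pi_{\le\nu}w(\tau_0)]+\int_{\tau_0}^{\tau_1}[\Pi_{\le\nu}\cL w]\,d\tau .
\end{gather*}

\begin{lem}\label{key}
There are $K,\ell_0,\epsilon_0>0$, independent of $T$, such that $\cS(w)\le K\cD(w)$ whenever $\epsilon\le\epsilon_0$, $\tau_1-\tau_0\le\ell_0$ and $w\in\cW$.
\end{lem}
\begin{proof}
We choose the constants in this order:
\[C_2=4C_1+2,\qquad K=4C_2+1,\qquad K'=2K^2,\qquad\delta=\frac1{12K'} .\]
Next we take $\epsilon_0\le\min\{\epsilon_{M+1},\epsilon'_\delta\}$, and $\ell_0\le T_{M+1}$ such that
\begin{equation}\label{ell}
C'_\delta\ell_0\le\delta,\qquad(2K'+1)C_1\ell_0\le\tfrac12 .
\end{equation}
Let $\St(\ell,N,k)$ be the statement that
\[\cS(w)\le k\big(\cD(w)+\cS(\Pi_{>N}w)\big)\]
for all subintervals of $[0,T]$ of length at most $\ell$ and all $w\in\cW$ on them. We shall prove that
\begin{align}
&\St(\ell,N,K)\text{ holds if }C_0\ell N\le\tfrac12,\label{base}\\
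&\St(\ell/2,3N/2,K)\Longrightarrow\St(\ell,N,K)\quad\text{if }\ell\le\ell_0 .\label{step}
\end{align}
Given $N$, \eqref{base} applies to the pair $(2^{-m}\ell_0,(3/2)^mN)$ for large $m$, because $3/2<2$. So $m$ applications of \eqref{step} give $\St(\ell_0,N,K)$. The lemma follows as $N\to\infty$, since each $w\in\cW$ is bounded in $H^{p-4}$.

To prove \eqref{base}, note that $(\partial_\tau+i\epsilon^{-1}A)\Pi_{\le N}w=\Pi_{\le N}(\cL w+Lw)$. By \eqref{ops}, $[\Pi_{\le N}Lw]\le C_0N[w]$. As $e^{itA}$ is an isometry of $B^\sigma$, we get $\cS(\Pi_{\le N}w)\le\cD(w)+\frac12\cS(w)$. This gives $\St(\ell,N,2)$.

We prove \eqref{step} in three steps. Put $N'=3N/2$. Applying the hypothesis to the two halves of an interval, we obtain $\St(\ell,N',K')$. The task is to bring the constant back from $K'$ to $K$. All intervals below have length at most $\ell$.
\smallskip

\emph{Step 1. For $0<\mu\le N$ and $w\in\cW$,}
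\begin{equation}\label{low}
\cS(w)\le2\cS(\Pi_{>\mu}w)+2K'\cD_{3\mu/2}(w)+\cD(w).
\end{equation}
Take $\Theta$ from Lemma \ref{cutoff}. We have $\Pi_{\le\mu}\vartheta(A/\mu)=\Pi_{\le\mu}$ and $\Pi_{>3\mu/2}\vartheta(A/\mu)=0$. Hence, using \eqref{ell},
\begin{gather*}
[\Pi_{\le\mu}w]\le[\Theta w]+\delta[w],\qquad[\Pi_{>N'}\Theta w]\le\delta[w],\\
\cD(\Theta w)\le\cD_{3\mu/2}(w)+\delta\cD(w)+\delta\cS(w).
\end{gather*}
Applying $\St(\ell,N',K')$ to $\Theta w$, we find
\[\cS(\Pi_{\le\mu}w)\le K'\cD_{3\mu/2}(w)+\tfrac1{12}\cD(w)+\tfrac14\cS(w),\]
and \eqref{low} follows.
\smallskip

\emph{Step 2. For $g=\Pi_{\le N'}g$ and any interval $[\tau_0,\tau_1]$ there is $z\in\cW$ with}
\begin{equation}\label{z}
z(\tau_0)=g,\qquad\cS(z)\le C_2[g],\qquad[\cL z]\le C_1C_2[g].
\end{equation}
Since $[g]=\sum_j[\pi_jg]$, it suffices to treat $g=\pi_jg$ with $2^j\le N'$. Take $z$ from Lemma \ref{probe} and apply \eqref{low} with $\mu=2^{j-1}\le N$. As $\Pi_{\le3\mu/2}g=0$, we get
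\[\cS(z)\le(2C_1+1)[g]+(2K'+1)C_1\ell\,\cS(z).\]
By \eqref{ell}, this implies \eqref{z}.
\smallskip

\emph{Step 3. A discrete Duhamel formula.} Let $w\in\cW$ and $f=\Pi_{\le N'}\cL w$. Take a partition $\tau_0=t_0<\dots<t_m=\tau_1$ of mesh $h$, and put
\[g_0=\Pi_{\le N'}w(\tau_0),\qquad g_k=\int_{t_{k-1}}^{t_k}f\,d\tau\quad(1\le k<m).\]
Let $z_k$ be the curve on $[t_k,\tau_1]$ given by Step 2 for $g_k$. Define
\[\tilde w(\tau)=\sum_{l\le k}z_l(\tau)+\int_{t_k}^\tau f\,d\tau',\qquad t_k\le\tau\le t_{k+1}.\]
This curve is continuous at the points $t_k$, so it lies in $\cW$. By \eqref{z}, $\cS(\tilde w)\le C_2\cD(w)$. On $[t_k,t_{k+1}]$ we have
\[\cL\tilde w-f=\sum_{l\le k}\cL z_l-\epsilon^{-1}G\int_{t_k}^\tau f\,d\tau' .\]
Therefore
\[e:=\int_{\tau_0}^{\tau_1}[\cL\tilde w-f]\,d\tau\le\big(C_1C_2\ell+C\epsilon^{-1}N'h\big)\cD(w).\]
Choose $h$ so small (depending on $\epsilon$, $N$ and $\ell$) that $e\le2C_1C_2\ell\,\cD(w)$. Then $(2K'+1)e\le C_2\cD(w)$ by \eqref{ell}. By construction, $\cD_{N'}(w-\tilde w)\le e$ and $\cD(w-\tilde w)\le\cD(w)+e$. Now \eqref{low}, applied to $w-\tilde w$ with $\mu=N$, gives
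\[\cS(w)\le3\cS(\tilde w)+2\cS(\Pi_{>N}w)+(2K'+1)e+\cD(w)\le2\cS(\Pi_{>N}w)+K\cD(w).\]
This proves \eqref{step}.
\end{proof}

\subsection{Proof of Theorem \ref{linear}}
Iterating Lemma \ref{key}, we get \eqref{lin} with the norm $[\cdot]$ in place of $\|\cdot\|_s$. We apply this to $(J_\mu-1)w$, $\mu\ge1$. Since $J_\mu-1=(-i+\epsilon LA^{-1})A(\mu-G)^{-1}$, formulas \eqref{res} and \eqref{Jdot} show that, for small $\epsilon$ and uniformly in $\mu$,
\[[(J_\mu-1)w]\asymp[E_\mu w],\qquad[\dot J_\mu w]\le C[E_\mu w].\]
By \eqref{comm} and Gronwall's lemma,
\begin{equation}\label{Emu}
[E_\mu w(\tau)]\le C\Big([E_\mu w(0)]+\int_0^\tau[E_\mu\cL w]\,d\tau'\Big).
\end{equation}

Let $(m_j)_{j\ge0}$ be positive numbers with $2^{\alpha/2}\le m_{j+1}/m_j\le2^{\beta/2}$, where $\sigma<\alpha\le\beta<\sigma+2$. Then
\[c_k(w):=m_k2^{-k\sigma/2}[E_{2^k}w]\asymp\sum_j\frac{m_k}{m_j}2^{(j-k)\sigma/2}\min\{1,2^{j-k}\}\,m_j\|\pi_jw\|_0 .\]
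The factor in front of $m_j\|\pi_jw\|_0$ equals $1$ for $j=k$. It is at most $2^{-c|j-k|}$, where $2c=\min\{\alpha-\sigma,\sigma+2-\beta\}$. Hence $\sum_kc_k(w)^2\asymp\sum_jm_j^2\|\pi_jw\|_0^2$. So \eqref{Emu} and Minkowski's inequality give \eqref{lin} for the norm $(\sum m_j^2\|\pi_jw\|_0^2)^{1/2}$.

For the first assertion take $m_j=2^{js/2}$ and any $\sigma\in(s-2,s)\cap[-\eta,p-4)$. For the second take $m_j=2^{j(p-4)/2}h_\mu(2^j)$, $\alpha=p-4$, $\beta=p-3$ and $\sigma=p-9/2$.\qed

\section{The effective equation}
Assumption A is not used in this section. For a solution $u$ of \eqref{slow}, the curve $a(\tau)=e^{i\tau A/\epsilon}u(\tau)$ satisfies
\[\dot a=Y(\tau/\epsilon,a),\qquad Y(t,a)=e^{itA}P(e^{-itA}a).\]
Let $\Gamma$ be the closure in $\T^\infty$ of the subgroup $\{(\lambda_kt)_{k\ge1}:t\in\mathbb R\}$. For $a\in H^p$ the map $\theta\mapsto\Phi_{-\theta}P(\Phi_\theta a)$ is continuous from $\Gamma$ to $H^{p-2}$. By the Kronecker--Weyl theorem,
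\begin{equation}\label{mean}
\frac1T\int_t^{t+T}Y(t',a)\,dt'\underset{T\to\infty}\longrightarrow R(a)=\int_\Gamma\Phi_{-\theta}P(\Phi_\theta a)\,d\theta\quad\text{in }H^{p-2},
\end{equation}
uniformly in $t$. Here $d\theta$ is the Haar measure on $\Gamma$, and $\Gamma=\T^\infty$ if $V$ is non-resonant. The maps $Y(t,\cdot)$ and $R$ inherit the bounds of Lemma \ref{nonlin}, uniformly in $t$.

\begin{lem}\label{corr}
For each $M$ there is a positive function $\omega(\epsilon)\to0$ with the following property. Let $c(\tau)$ be a Lipschitz curve in $H^{p-2}$ with $\|c\|_p,\|\dot c\|_{p-2}\le M$. Then there is a curve $\varrho$, Lipschitz in $H^{p-4}$, such that
\[\|\varrho\|_{p-2}\le\omega(\epsilon),\qquad\|\dot\varrho+Y(\tau/\epsilon,c)-R(c)\|_{p-4}\le\omega(\epsilon).\]
If all $\lambda_k$ are integers, one can take $\omega(\epsilon)=C\epsilon$.
\end{lem}
\begin{proof}
For $0<\gamma\le1$ and $\|a\|_p\le M$ put
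\[W_\gamma(t,a)=\int_0^\infty e^{-\gamma r}\big(Y(t+r,a)-R(a)\big)\,dr .\]
Then $\partial_tW_\gamma=\gamma W_\gamma-(Y-R)$. With $\beta=1/\gamma$ we have
\begin{equation}\label{W}
\|W_\gamma(t,a)\|_{p-2}\le C\beta,\qquad\|W_\gamma(t,a)-W_\gamma(t,a')\|_{p-4}\le C\beta\|a-a'\|_{p-2}.
\end{equation}
By \eqref{mean} and an integration by parts, $\gamma\|W_\gamma(t,a)\|_{p-4}\to0$ as $\gamma\to0$, uniformly in $t$. The convergence is also uniform in $a$, by \eqref{W} and the compactness of the ball in $H^{p-2}$. Let $\varrho(\tau)=\epsilon W_\gamma(\tau/\epsilon,c(\tau))$. Then
\[\|\varrho\|_{p-2}\le C\epsilon\beta,\qquad\|\dot\varrho+Y-R\|_{p-4}\le\gamma\|W_\gamma\|_{p-4}+C\epsilon\beta ,\]
and we take $\gamma=\sqrt\epsilon$. If the $\lambda_k$ are integers, then $Y-R$ is $2\pi$-periodic in $t$ with zero mean, so
\[W_\gamma(t,a)=\frac1{1-e^{-2\pi\gamma}}\int_0^{2\pi}(e^{-\gamma r}-1)\big(Y(t+r,a)-R(a)\big)\,dr .\]
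In this case \eqref{W} holds with $\beta=1$, and we take $\gamma=\epsilon$.
\end{proof}

\begin{lem}\label{limits}
Let $u^j$ solve \eqref{slow} on $[0,T]$ with $\epsilon=\epsilon_j\to0$, and be uniformly bounded in $H^p$. Then the sequence $a^j=e^{i\tau A/\epsilon_j}u^j$ is pre-compact in $C([0,T],H^q)$ for each $q<p$, and all its limit points solve \eqref{eff}.
\end{lem}
\begin{proof}
The curves $a^j$ are uniformly Lipschitz in $H^{p-2}$. So the Arzel\`a--Ascoli theorem applies, and the limit points are bounded in $H^p$ and Lipschitz in $H^{p-2}$. By Lemma \ref{corr} with $c=a^j$, we have $a^j(\tau)-a^j(0)-\int_0^\tau R(a^j)\,d\tau'\to0$ in $H^{p-4}$. It remains to use the continuity of $R:H^{p-2}\to H^{p-4}$.
\end{proof}

In the non-resonant case there is a direct proof of uniqueness, which is valid even for ill-posed perturbations.

\begin{proposition}\label{nonres}
Let $V$ be non-resonant and $\cP$ arbitrary. Then a solution of \eqref{eff} is determined by its initial value. Consequently, if solutions $u^\epsilon$ of \eqref{slow} on $[0,T]$ start at $u_0$ and are uniformly bounded in $H^p$, then $e^{i\tau A/\epsilon}u^\epsilon$ converges to this solution in $C([0,T],H^q)$ for each $q<p$.
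\end{proposition}
\begin{proof}
Let the subscript $k$ denote the $\zeta_k$-coordinate. Since $R_k(\Phi_\theta v)=e^{i\theta_k}R_k(v)$ for all $\theta\in\T^\infty$, we have $R_k(v)=0$ when $v_k=0$. Hence $R_k(v)=v_kr_k(v)$, where
\[r_k(v)=\int_0^1\big(dR(v^+-t|v_k|\zeta_k)\zeta_k\big)_k\,dt,\qquad v^+=\sum_j|v_j|\zeta_j .\]
By \eqref{d2} with $s=0$, $|r_k(v)-r_k(v')|\le C\lambda_k\|v-v'\|_{p-2}$ on balls of $H^p$. A solution satisfies $b_k(\tau)=b_k(0)\exp\int_0^\tau r_k(b)\,d\tau'$. Let $b,b'$ be two solutions with the same data. The inequality $|e^z-e^{z'}|\le(|e^z|+|e^{z'}|)|z-z'|$ gives
\[|b_k(\tau)-b_k'(\tau)|\le C\lambda_k\big(|b_k(\tau)|+|b_k'(\tau)|\big)\int_0^\tau\|b-b'\|_{p-2}\,d\tau' .\]
So $\|b(\tau)-b'(\tau)\|_{p-2}\le C\int_0^\tau\|b-b'\|_{p-2}\,d\tau'$, and $b=b'$. The second assertion follows from Lemma \ref{limits}.
\end{proof}

\section{Proof of the averaging theorem}
In this section Assumption A holds. The number $\epsilon_0$ may decrease from one statement to the next, but does not depend on $T$.

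\begin{lem}[stability]\label{stab}
Let $0\le s<p-2$ and $\epsilon\le\epsilon_0(M,s)$. Let $u$ solve \eqref{slow} on $[0,T]$ with $\|u\|_p\le M$. Let $\tilde u$ be Lipschitz in $H^{p-2}$ with $\|\tilde u\|_p\le M'$, and put $r=\dot{\tilde u}+i\epsilon^{-1}A\tilde u-P(\tilde u)$. Then
\[\sup_{[0,T]}\|\tilde u-u\|_s\le C(M,M',T,s)\Big(\|\tilde u(0)-u(0)\|_s+\int_0^T\|r\|_s\,d\tau\Big).\]
In particular, $u$ is the only solution with its initial value.
\end{lem}
\begin{proof}
The difference $w=\tilde u-u$ satisfies $\cL w=Q(u,w)+r$. Apply Theorem \ref{linear}, \eqref{Q} and Gronwall's lemma.
\end{proof}

The next lemma is what prevents the loss of derivatives.

\begin{lem}[compactness]\label{compact}
Consider any family of solutions of \eqref{slow} on $[0,T]$, with possibly different $\epsilon\le\epsilon_0(M)$, and with $\|u\|_p\le M$. If their initial values form a pre-compact subset of $H^p$, then so do all their values. In particular, each of these solutions is continuous in $H^p$.
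\end{lem}
\begin{proof}
For a bounded set $\cU\subset H^s$ consider the Hausdorff measure of non-compactness
\[\chi_s(\cU)=\lim_{N\to\infty}\sup_{w\in\cU}\|\Pi_{>N}w\|_s=\lim_{\mu\to\infty}\sup_{w\in\cU}\|h_\mu(A)w\|_s .\]
It vanishes exactly on pre-compact sets. Let $F$ be $C$-Lipschitz from a ball of $H^p$, centred at the origin and containing $\cU$, to $H^{p-4}$. Then
\begin{equation}\label{chi}
\chi_{p-4}(F(\cU))\le C\chi_p(\cU),
\end{equation}
because $F(\Pi_{\le N}\cU)$ is pre-compact and $\|F(w)-F(\Pi_{\le N}w)\|_{p-4}\le C\|\Pi_{>N}w\|_p$.

For a solution $u$ in the family let $y=-iAu+\epsilon P(u)$, as in Section 2, and $Z=Gy$. Then
\[Z=-A^2u+\epsilon F^1_\epsilon(u),\qquad\dot Gy=F^2_\epsilon(u),\]
where $F^1_\epsilon(u)=-iAP(u)+dP(u)y$ and $F^2_\epsilon(u)=d^2P(u)(y,y)$. Both maps are polynomials in $\epsilon$. By Lemma \ref{nonlin}, their coefficients are Lipschitz from balls of $H^p$ to $H^{p-4}$.

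Formally $\cL Z=\dot Gy$. To use this, consider $Z_\nu=\nu(J_\nu-1)y=J_\nu Z$, which lies in $\cW$. By \eqref{Jdot}, \eqref{comm} and $\cL y=0$, we have $\cL Z_\nu=J_\nu\dot GJ_\nu y$. As $\nu\to\infty$, $Z_\nu\to Z$ for every $\tau$ and $\cL Z_\nu\to\dot Gy$ for a.e.\ $\tau$, boundedly in $H^{p-4}$. So Theorem \ref{linear} yields
\begin{equation}\label{Z}
\|h_\mu(A)Z(\tau)\|_{p-4}\le C\Big(\|h_\mu(A)Z(0)\|_{p-4}+\int_0^\tau\|h_\mu(A)F^2_\epsilon(u)\|_{p-4}\,d\tau'\Big).
\end{equation}

Let $\cU(\tau)$ be the set of all values taken by the family on $[0,\tau]$. The function $\chi(\tau)=\chi_p(\cU(\tau))$ is bounded and non-decreasing, and the vectors $Z(0)$ form a pre-compact subset of $H^{p-4}$. In \eqref{Z}, bound the integrand by its supremum over $u\in\cU(\tau')$ and $\epsilon\le1$, and let $\mu\to\infty$. Using monotone convergence, \eqref{chi} and $A^2u=-Z+\epsilon F^1_\epsilon(u)$, we get
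\[\chi(\tau)\le C(M)\epsilon_0\chi(\tau)+C(M,T)\int_0^\tau\chi(\tau')\,d\tau' .\]
If $\epsilon_0$ is small, this forces $\chi\equiv0$. Finally, a curve which is continuous in $H^{p-2}$ and has pre-compact range in $H^p$ is continuous in $H^p$.
\end{proof}

\begin{lem}[comparison]\label{compare}
Let $u$ and $b$ solve \eqref{slow} and \eqref{eff} on $[0,T]$, with $H^p$-norms at most $M$, and let $\epsilon\le\epsilon_0(M)$. Then
\[\sup_{[0,T]}\|e^{i\tau A/\epsilon}u-b\|_{p-4}\le C(M,T)\big(\|u(0)-b(0)\|_{p-4}+\omega(\epsilon)\big),\]
where $\omega$ is given by Lemma \ref{corr} and depends only on $M$.
\end{lem}
\begin{proof}
Apply Lemma \ref{corr} to $c=b$, and let $e=\dot\varrho+Y(\tau/\epsilon,b)-R(b)$. Put $N=1/\omega(\epsilon)$ and $\tilde a=b-\Pi_{\le N}\varrho$. Then $\|\tilde a\|_p\le M+1$ and $\|\tilde a-b\|_{p-2}\le\omega(\epsilon)$. Omitting the argument $\tau/\epsilon$ of $Y$, we have
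\[\dot{\tilde a}-Y(\tilde a)=Y(b)-Y(\tilde a)-\Pi_{>N}\big(Y(b)-R(b)\big)-\Pi_{\le N}e .\]
The right-hand side is at most $C\omega(\epsilon)$ in $H^{p-4}$. It remains to apply Lemma \ref{stab} with $s=p-4$ to $\tilde u=e^{-i\tau A/\epsilon}\tilde a$.
\end{proof}

Interpolating between Lemma \ref{compare} and the bound in $H^p$, we obtain \eqref{rateq}, with $\omega(\epsilon)=\epsilon$ for an integer spectrum.

\begin{lem}\label{conv}
In the setting of Lemma \ref{limits}, let $u^j(0)\to u_0$ in $H^p$. Then \eqref{eff} has exactly one solution $b$ on $[0,T]$ with $b(0)=u_0$, and $a^j\to b$ in $C([0,T],H^p)$.
\end{lem}
\begin{proof}
A solution exists by Lemma \ref{limits}. By Lemma \ref{compare}, $a^j$ converges in $C([0,T],H^{p-4})$ to any such solution, so there is only one. By Lemma \ref{compact}, for large $j$ the curves $a^j$ are continuous in $H^p$, and $\|\Pi_{>N}a^j(\tau)\|_p=\|\Pi_{>N}u^j(\tau)\|_p\to0$ as $N\to\infty$, uniformly in $j$ and $\tau$. Hence the convergence holds in $C([0,T],H^p)$.
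\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\|u_0\|_p\le M$. By Assumption A and Lemma \ref{conv}, equation \eqref{eff} has a unique solution with $b(0)=u_0$ on each interval $[0,T]$, $T\le T_M$, and this solution is continuous in $H^p$. Since the equation is autonomous and $T_M$ depends only on $M$, we obtain the unique maximal solution, its continuity in time and the blow-up alternative. Assertion (iii) follows from Lemma \ref{conv}.

To prove (ii), take any sequences $\epsilon_j\to0$ and $u_0^j\to u_0$ in $H^p$. Let $M=1+\sup_{[0,T]}\|b\|_p$ and $t_k=\min\{kT_M,T\}$. We show by induction on $k$ that, for large $j$, there are solutions $u^j$ on $[0,t_k]$ with $u^j(0)=u_0^j$ and $\|u^j\|_p\le C_M$. For $k=1$ this is Assumption A. If it holds for $k$, then $a^j\to b$ in $C([0,t_k],H^p)$ by Lemma \ref{conv}. So $\|u^j(t_k)\|_p\le M$ for large $j$, and Assumption A extends $u^j$ to $[0,t_{k+1}]$.

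After finitely many steps we reach $T$, and Lemma \ref{conv} gives $a^j\to b$ in $C([0,T],H^p)$. For large $j$, the solution $u^j$ is unique by Lemma \ref{stab} and continuous by Lemma \ref{compact}. As the sequences were arbitrary, (ii) follows.

Finally, let $\|u_0'-u_0\|_p\le\delta$, with $\delta$ as in (ii). The solutions of \eqref{slow} which start at $u_0'$ are uniformly bounded on $[0,T]$ for $\epsilon\le\delta$. By Lemma \ref{conv}, the solution $b'$ of \eqref{eff} with data $u_0'$ exists on $[0,T]$, and $\sup\|b'-b\|_p\le\rho$. This completes the proof of (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The actions are invariant under $e^{itA}$, and
\[|I(a)-I(b)|^\sim_p\le(\|a\|_p+\|b\|_p)\|a-b\|_p .\]
So the convergence follows from Theorem \ref{main}. Put $F_k(v)=\mathrm{Re}\,(\bar v_kP_k(v))$, so that $\dot I_k=F_k(u)$ along \eqref{slow}. If $\Gamma=\T^\infty$, then
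\[\frac d{d\tau}I_k(b)=\mathrm{Re}\,(\bar b_kR_k(b))=\int_{\T^\infty}F_k(\Phi_\theta b)\,d\theta ,\]
which is the averaged equation.
\end{proof}

\section{Application to parabolic and Hamiltonian perturbations}
\subsection{Verification of Assumption A}
We prove Proposition \ref{classes}. Let $M\ge1$, $\|u_0\|_p\le M$ and $\Pi=\Pi_{\le N}$. Consider the Galerkin system
\[\dot u+i\epsilon^{-1}Au=\Pi P(u),\qquad u(0)=\Pi u_0,\]
on a time interval where $\|u\|_p\le4M$. Constants will not depend on $N$, and $\epsilon$ is small in terms of $M$. Put $L=dP(u)$, $G_N=-iA+\epsilon\Pi L$ and $y=\epsilon\dot u$. Let $U(\tau,\tau_0)$ be the propagator of the equation $\dot w=\epsilon^{-1}G_Nw$ in the range of $\Pi$. We claim that
\begin{equation}\label{U}
\|U(\tau,\tau_0)\|_{H^m\to H^m}\le(1+C\epsilon)e^{C(\tau-\tau_0)},\qquad\tau\ge\tau_0,
\end{equation}
for all odd integers $m$ with $1\le m\le p-2$.

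Let $S$ be the symmetric part of $iL$ with respect to $\langle\cdot,\cdot\rangle$, and write $L=-iS+D$. By \eqref{d1} and duality, $S:H^2\to H^0$ is bounded, and
\[\mathcal E=\langle(A+\epsilon S)w,w\rangle=(1+O(\epsilon))\|w\|_1^2 .\]
Since $\dot w=-i\epsilon^{-1}\Pi(A+\epsilon S)w+\Pi Dw$, we have
\[\dot{\mathcal E}=2\langle\Pi(A+\epsilon S)w,Dw\rangle+\langle i\,d^2P(u)(y,w),w\rangle .\]
The last term is at most $C\|w\|_1^2$, by \eqref{d2} with $s=-1$. This is where we need $p\ge5$.

In case (b) the Hessian of $\mathcal H$ is symmetric. So $D$ is a multiplication operator, bounded in $H^1$, and the first term is at most $C\|w\|_1^2$.

In case (a) the principal part of $Lw$ is $\sum(\alpha_{jk}\partial_j\partial_kw+\beta_{jk}\partial_j\partial_k\bar w)$, where $\alpha_{jk}=\partial\cP/\partial u_{jk}$. That of $Sw$ is $\sum(-\mathrm{Im}\,\alpha_{jk}\,\partial_j\partial_kw+i\beta_{jk}\partial_j\partial_k\bar w)$. The coefficients are bounded in $H^{p-2}\subset C^2$. Hence $D=\sum\mathrm{Re}\,\alpha_{jk}\,\partial_j\partial_k+D_1$, where $D_1$ has order one and bounded coefficients. By compactness, $\sum\mathrm{Re}\,\alpha_{jk}\xi_j\xi_k\ge c|\xi|^2$ with $c=c(M)>0$. Two integrations by parts give $\langle Aw,Dw\rangle\le-c'\|w\|_2^2+C\|w\|_1^2$ with $c'>0$. Also $\epsilon|\langle\Pi Sw,Dw\rangle|\le C\epsilon\|w\|_2^2$.

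So in both cases $\dot{\mathcal E}\le C\mathcal E$, which is \eqref{U} for $m=1$. Suppose that \eqref{U} holds for some $m\le p-4$. The curve $G_Nw$ solves the same equation as $w$, with the source term $\dot G_Nw$. Moreover,
\[\|G_Nw\|_m=(1+O(\epsilon))\|w\|_{m+2},\qquad\|\dot G_Nw\|_m\le C\|w\|_{m+2}.\]
Duhamel's formula and Gronwall's lemma give \eqref{U} for $m+2$, and the claim is proved.

The largest odd $m\le p-2$ exceeds $p-4$, and $p-4\ge1$. By interpolation, $U$ has norm at most $2$ in $H^{p-4}$ when $\epsilon$ and $\tau-\tau_0$ are small. Now $y$ solves the linear equation, so $Z=G_Ny$ solves it with the source term $\dot G_Ny$, which is bounded in $H^{p-4}$. Since $\|Z+A^2u\|_{p-4}\le C\epsilon$, we obtain
\[\|u(\tau)\|_p\le2M+C(\epsilon+\tau)\le3M\]
for $\epsilon\le\epsilon_M$ and $\tau\le T_M$, where $\epsilon_M,T_M$ do not depend on $N$. By continuity in $\tau$, the Galerkin solutions exist and obey this bound on $[0,T_M]$. For fixed $\epsilon$ they are uniformly Lipschitz in $H^{p-2}$. So a subsequence converges in $C([0,T_M],H^{p-2})$ to a solution of \eqref{slow} with $\|u\|_p\le3M$.\qed

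\subsection{Optimality of the rate}
Let $d\ge2$, $V\equiv1$ and $\cP=i\cos x_2\,\partial_1^2u$. This is case (b) of Proposition \ref{classes}, with $h=\frac12\cos x_2\,|\partial_1u|^2$. The operator $P$ changes the wave vector by a unit vector, and so changes the eigenvalue of $A$ by an odd integer. Hence $R=0$.

Take $u_0=k^{-p}e^{ikx_1}$, where $k$ is an integer and $1\le k\le\epsilon^{-1/4}$. These data lie in a fixed ball of $H^p$. So for small $\epsilon$ the solutions are unique and uniformly bounded on some interval $[0,T]$ with $T\le1$, while $b\equiv u_0$. Explicitly,
\[u(\tau)=f(\tau,x_2)\,e^{-i\tau A/\epsilon}u_0,\qquad f(\tau)=e^{-i\tau H_\alpha/\epsilon}1,\]
where $H_\alpha=-\partial_2^2+\alpha\cos x_2$ and $\alpha=\epsilon k^2\le\sqrt\epsilon$.

By analytic perturbation theory, the lowest eigenvalue of $H_\alpha$ is $-\alpha^2/2+O(\alpha^3)$, with an eigenfunction $1+O(\alpha)$ in $L^2$. So the normalized spectral measure of the function $1$ has mass $1-O(\alpha^2)$ at this eigenvalue. The mean value of $f(T,\cdot)$ is therefore
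\[\exp\Big(\frac{iT}2\epsilon k^4(1+O(\alpha))\Big)+O(\epsilon^2k^4).\]
For small $\epsilon$ it differs from $1$ by at least $c\,\epsilon k^4$. Looking at the Fourier coefficient of $e^{ikx_1}$, we find
\[\|u(T)-e^{-iTA/\epsilon}b(T)\|_q\ge c\,\epsilon\,k^{4+q-p}.\]
Take $k=1$ if $q\le p-4$, and $k=\lfloor\epsilon^{-1/4}\rfloor$ otherwise. This gives the lower bound $c\,\epsilon^{\min\{1,(p-q)/4\}}$ and completes the proof of Theorem \ref{rate}.\qed

\end{document}
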